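\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\mathrm{PL}_+}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{On Embeddings Between Higman--Thompson Groups of the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Thompson groups $F_n$ all embed in one another, and so do the groups $V_n$. For the circle groups $T_{n,r}$ this is false, as can be seen from their torsion. In this paper we solve the embedding problem for these groups: $T_{m,s}$ embeds in $T_{n,r}$ if and only if some homomorphism $\Z/(m-1)\to\Z/(n-1)$ sends $s$ to $r$. In particular $T_m$ embeds in $T_n$ exactly when $n-1$ divides $m-1$, so $T_3$ does not embed in $T_5$, although the two groups have the same finite subgroups. We also solve the problem for the finite index subgroups and the simple second commutator subgroup of $T_{m,s}$, and for all Thompson--Stein groups of the circle.
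\end{abstract}

\tableofcontents

\section{Introduction}

For integers $n\geq 2$ and $r\geq 1$, the Higman--Thompson group $T_{n,r}$ is a group of piecewise linear homeomorphisms of the circle $\R/r\Z$ \cite{b87}. Its elements preserve the orientation and the set of $n$-adic points, have finitely many breakpoints, all $n$-adic, and have powers of $n$ as slopes. One writes $T_n$ for $T_{n,1}$, so that $T_2$ is Thompson's group $T$. Allowing slopes from a group generated by several integers gives the Thompson--Stein groups \cite{s92}, and both families are contained in the family $T(r;A,P)$ of Bieri and Strebel \cite{bs16}. The groups $T_n$ are finitely presented and simple, and they lie between the groups $F_n$ acting on the interval and the groups $V_n$ acting on the Cantor set.

For the two neighboring families it is known which groups embed in which. Any $F_m$ embeds in any $F_n$ \cite{bg98,bcs01}. Higman embedded $V_m$ in $V_n$ when $n-1$ divides $m-1$ \cite{h74}, and Birget showed that this restriction is unnecessary \cite{b20}. For the circle groups only special cases have been known. Sheng proved that every $T_n$ embeds in $T$, and that $T$ does not embed in $T_n$ for $n\geq3$ \cite{s18}. Liousse determined the orders of the torsion elements of $T_{n,r}$ and used rotation numbers to separate many Thompson--Stein groups \cite{l08}. Similarly, Nikkel and Ren counted leaves of trees modulo $2$ to show that $T_3$ has no involution, which distinguishes it from Jones' subgroup of $T$ \cite{nr18}. Torsion shows that if $T_m$ embeds in $T_n$, then every prime dividing $n-1$ divides $m-1$. It cannot decide whether $T_3$ embeds in $T_5$, and to our knowledge even this case was open.

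In this paper we give the complete answer. We show in Theorem \ref{thm:criterion} and Corollary \ref{cor:HT} that $T_{m,s}$ embeds in $T_{n,r}$ if and only if there is a homomorphism $\Z/(m-1)\to\Z/(n-1)$ that sends $s$ to $r$. Corollary \ref{cor:virtual} gives the weaker condition under which a finite index subgroup of $T_{m,s}$, or its simple second commutator subgroup, embeds. In Proposition \ref{prop:torsion} we deduce that $T_3, T_5, T_9, T_{17},\ldots$ is a strictly decreasing chain of groups with the same finite subgroups. Theorem \ref{thm:stein} extends the classification to all Thompson--Stein groups. In both theorems the target may be any group $T(r;A,P)$.

The main step is Theorem \ref{thm:obstruction}. Counting the leaves of an $n$-ary tree modulo $n-1$ assigns to every $n$-adic arc an invariant length in $\Z/(n-1)$, and there is a similar invariant for every group $T(r;A,P)$. We show that the length of the whole circle behaves functorially under arbitrary abstract embeddings. To do this we build an equivariant map between the two circles out of the supports of subgroups. This is a reconstruction argument in the style of Rubin, and a closely related rigidity theorem for minimal actions on the circle is due to Brum, Matte Bon, Rivas and Triestino \cite{bmrt}. The map may have degree greater than one, and the length invariant is then recovered by a transfer formula.

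Section \ref{prelim} recalls the length invariant and collects what we need about subgroups supported on arcs. In Section \ref{obstruction} we prove the obstruction. In Section \ref{HT} we construct embeddings of the Higman--Thompson groups whenever the obstruction vanishes, and in the last section we treat the Thompson--Stein groups.

Throughout, maps act on the left. The support of a group of homeomorphisms is the open set of points moved by some element. The standard facts that we use about rotation numbers can be found in \cite{g01}.

\section{Preliminaries on piecewise linear groups of the circle}\label{prelim}

\subsection{The groups \texorpdfstring{$T(r;A,P)$}{T(r;A,P)} and the lengths of arcs}

Let $P$ be a nontrivial multiplicative group of positive reals, and let $A$ be a nonzero additive subgroup of $\R$ with $PA=A$. An \emph{$(A,P)$-map} is an increasing piecewise linear homeomorphism between compact intervals with endpoints in $A$, which has slopes in $P$ and finitely many breakpoints, all in $A$. For positive $r\in A$ put $C_r=\R/r\Z$. Then $T(r;A,P)$ is the group of homeomorphisms of $C_r$ whose lifts to $\R$ restrict to $(A,P)$-maps on $[0,r]$. Thus $T_{n,r}=T(r;\Z[1/n],\gen{n})$.

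Let $IP\cdot A$ be the subgroup of $A$ generated by the numbers $(p-1)a$ with $p\in P$ and $a\in A$. Put
\[K(A,P)=A/IP\cdot A,\]
and denote the class of $a\in A$ by $[a]$. For example, $K(\Z[1/n],\gen{n})=\Z/(n-1)$. The group $IP\cdot A$ is nonzero and invariant under $P$, so it is dense in $\R$. Hence every class is dense in $\R$.

\begin{lem}[{\cite[Theorem A4.1]{bs16}}]\label{lem:length}
Let $a<b$ and $c<d$ be elements of $A$. There is an $(A,P)$-map from $[a,b]$ onto $[c,d]$ if and only if $[b-a]=[d-c]$.
\end{lem}

In particular, for fixed $A$ and $P$ the isomorphism type of $T(r;A,P)$ depends only on $[r]$. For a subgroup $G\leq T(r;A,P)$, let $\tilde G$ be the group of all lifts to $\R$ of elements of $G$. By Lemma \ref{lem:length}, the class
\[\rho(f)=[f(a)-a],\qquad f\in\tilde G,\]
does not depend on $a\in A$. Therefore $\rho$ is a homomorphism, and we write $K(G)=\rho(\tilde G)$. Translation by $r$ lies in $\tilde G$, so $[r]\in K(G)$. The group $T(r;A,P)$ contains the rotations by all elements of $A$, so for this group $K(G)=K(A,P)$.

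\subsection{Subgroups supported on arcs}\label{sec:arcs}

We use the letters $s,B,Q$ for the group that is to be embedded, and $r,A,P$ for the target. An \emph{arc} is a nonempty open interval of $C_s$ whose closure is not all of $C_s$. When convenient we identify an arc with one of its lifts to $\R$.

For an arc $I$, let $G_I$ be the group of elements of $T(s;B,Q)$ whose support has closure in $I$, and let $H_I=[G_I,G_I]$. The group $H_I$ is torsion-free, and it is nontrivial and simple by \cite[Section 10]{bs16}. Hence it is infinite and perfect. Note that $gH_Ig^{-1}=H_{g(I)}$ for all $g\in T(s;B,Q)$.

Let $S=S(s;B,Q)$ be the subgroup generated by all the $H_I$. It is perfect and normal, and it is contained in every finite index subgroup of $T(s;B,Q)$. The second commutator subgroup of $T_{m,s}$ is simple \cite[Section 4]{b87}, so in that case $S$ is the second commutator subgroup.

\begin{lem}\label{lem:arcs}
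Let $I$ be an arc.
\begin{enumerate}
\item Every $(B,Q)$-map $[a,b]\to[c,d]$ between subintervals of $I$ with $[a]=[c]$ extends to an element of $H_I$. In particular, $H_I$ fixes no point of $I$.
\item If $I$ is covered by a family of arcs $J$, then $H_I$ is contained in the group generated by the corresponding subgroups $H_J$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Lemma \ref{lem:length} gives $[b]=[d]$. Choose $a',b'\in I\cap B$ with $a'<a,c$ and $b'>b,d$. By the same lemma, the given map extends to an element $g\in G_I$ supported in $[a',b']$. Since every class is dense, the same construction gives $h\in G_I$ that carries $[a',b']$ to an interval disjoint from $[a',b']$. Then $ghg^{-1}h^{-1}$ lies in $H_I$ and agrees with $g$ on $[a',b']$.

(2) Let $L$ be the group generated by the $H_J$. Each element of $H_I$ lies in $H_{(a,b)}$ for some compact interval $[a,b]\subset I$. Let $J_1$ be an arc of the family that contains $a$. Consider the arcs $J'\subset I$ which lie to the right of $a$ and are contained in a member of the family. The groups $H_{J'}$ generate a subgroup of $L$ that fixes $a$, and by (1) it fixes no point of $I$ to the right of $a$. So the orbit of $b$ under this subgroup has infimum $a$, and some $h\in L$ carries $[a,b]$ into $J_1$. Then $hH_{(a,b)}h^{-1}\leq H_{J_1}$, and hence $H_{(a,b)}\leq L$.
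\end{proof}

\subsection{Centralizers of perfect groups}

Let $\PL(C_r)$ be the group of all orientation preserving piecewise linear homeomorphisms of $C_r$ with finitely many breakpoints. We will use two observations about a perfect subgroup $H\leq\PL(C_r)$. If $H$ permutes a finite set of points or of disjoint intervals, then it acts through a cyclic group, and hence trivially. If $H$ fixes a point, then the one-sided slopes at that point are homomorphisms to an abelian group, so each element of $H$ is the identity near that point. The next lemma is of a familiar kind; compare \cite{bs85}.

\begin{lem}\label{lem:centralizer}
Let $H\leq\PL(C_r)$ be perfect, and let $f\in\PL(C_r)$ commute with $H$.
\begin{enumerate}
\item If $f$ has infinite order, then $H$ has a fixed point.
\item If $H$ has a fixed point and $f$ preserves a component $O$ of $\supp H$, then $f$ is the identity on $O$.
\end{enumerate}
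\end{lem}
\begin{proof}
(1) Suppose that $f$ has a periodic point. Then the fixed set of some power of $f$ is nonempty and proper. Its boundary is a nonempty finite $H$-invariant set, so it is fixed pointwise by $H$.

Otherwise $f$ has a unique invariant probability measure $\mu$, which has no atoms and is preserved by $H$. The class of $\mu([x,h(x)))$ in $\R/\Z$ is independent of $x$ and defines a homomorphism on $H$, which must be trivial. So $H$ fixes each point of the support of $\mu$ that is not an endpoint of a complementary interval, and such points exist.

(2) Choose $h\in H$ that is nontrivial on $O$. It is the identity near both ends of $O$, so the left endpoint of $O\cap\supp h$ lies in $O$. This point is fixed by $f$. Thus the fixed set of $f$ in $O$ is nonempty. Its boundary in $O$ is finite and $H$-invariant, so it consists of fixed points of $H$. There are none in $O$, and therefore $f$ fixes all of $O$.
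\end{proof}

\section{An obstruction to embeddings}\label{obstruction}

This section is devoted to the following theorem, which holds for all choices of the parameters.

\begin{thm}\label{thm:obstruction}
Let $S(s;B,Q)\leq G\leq T(s;B,Q)$. If $G$ embeds in $T(r;A,P)$, then there is a homomorphism $K(G)\to K(A,P)$ that sends $[s]$ to $[r]$.
\end{thm}

We need two lemmas for the proof. For the rest of the section, fix an injective homomorphism $\phi:G\to T(r;A,P)$, and for every arc $I\subset C_s$ put
\[U(I)=\supp\phi(H_I)\subseteq C_r.\]

\subsection{An equivariant map between the circles}

\begin{lem}\label{lem:pi}
There is a continuous map $\pi:C_r\to C_s$ such that $\pi\circ\phi(g)=g\circ\pi$ for all $g\in G$. For every arc $I$ the following hold.
\begin{enumerate}
\item $\pi^{-1}(I)=U(I)$, and $\phi(H_I)$ has a fixed point.
\item $U(I)$ has finitely many components. Each of them is preserved by $\phi(H_I)$ and is mapped onto $I$ by $\pi$.
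\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ and $J$ be disjoint arcs. Then $H_I$ commutes with $H_J$, whose nontrivial elements have infinite order. By Lemma \ref{lem:centralizer}(1), the group $\phi(H_I)$ has a fixed point, so it preserves each component of $U(I)$.

We claim that $U(I)\cap U(J)=\emptyset$. For $h\in H_I$, the perfect group $\phi(H_J)$ permutes the finitely many components of $\supp\phi(h)$, and hence preserves each of them. Every component of $U(I)$ contains such a component for some $h$, so it is also preserved by $\phi(H_J)$. By Lemma \ref{lem:centralizer}(2), $\phi(H_J)$ is trivial on $U(I)$. This proves the claim.

Let $X=\supp\phi(S)$, a nonempty open set, and let $y\in X$. There is a point $x\in C_s$ such that $y\in U(I)$ for every arc $I$ containing $x$. Indeed, otherwise $C_s$ is covered by arcs $I$ for which $\phi(H_I)$ fixes $y$, and then $\phi(S)$ fixes $y$ by Lemma \ref{lem:arcs}(2). By the claim, $x$ is unique. Define $\pi(y)=x$.

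If $\pi(y)\in I$, then $y\in U(I)$ by definition. If $\pi(y)\notin I$, then every point of $I$ lies in an arc $J$ with $y\notin U(J)$, so $y\notin U(I)$ by Lemma \ref{lem:arcs}(2). Thus $\pi^{-1}(I)=U(I)$, and $\pi:X\to C_s$ is continuous. It is equivariant because $\phi(g)U(I)=U(g(I))$.

Suppose that $X\neq C_r$. Choose points $y_i\in X$ converging to a point outside $X$, in such a way that $\pi(y_i)$ converges to some $x$. Since $S$ is perfect, each element of $\phi(S)$ is the identity near the limit of the $y_i$. So each element of $S$ fixes $\pi(y_i)$ for large $i$, and therefore fixes $x$. This contradicts Lemma \ref{lem:arcs}(1). Hence $X=C_r$.

Finally, if $O$ is a component of $U(I)$, then $\pi(O)$ is a nonempty connected $H_I$-invariant subset of $I$. Since $H_I$ fixes no point of $I$, we get $\pi(O)=I$. As $\pi$ is uniformly continuous, the lengths of the components of $U(I)$ are bounded below, so there are finitely many.
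\end{proof}

\subsection{Transferring the length invariant}

Let $k\in\Z$ be the degree of $\pi$, and fix a lift $\tilde\pi:\R\to\R$, so that $\tilde\pi(y+r)=\tilde\pi(y)+ks$. Let $\tilde g\in\tilde G$ be a lift of $g\in G$, and let $f$ be any lift of $\phi(g)$. The maps $\tilde\pi\circ f$ and $\tilde g\circ\tilde\pi$ are lifts of the same map, so there is an integer $j$ with
\begin{equation}\label{eq:j}
\tilde\pi\circ f=\tilde g\circ\tilde\pi+js.
\end{equation}
Define
\[\beta(\tilde g)=k\rho(f)-j[r]\in K(A,P).\]
Replacing $f$ by $f+r$ adds $[r]$ to $\rho(f)$ and adds $k$ to $j$. So $\beta(\tilde g)$ does not depend on the choice of $f$.

\begin{lem}\label{lem:beta}
The map $\beta:\tilde G\to K(A,P)$ is a homomorphism. It sends the translation by $s$ to $[r]$, and it vanishes on every element that is the identity on a nonempty open interval.
\end{lem}
\begin{proof}
Elements of $\tilde G$ commute with translation by $s$, so the integer $j$ in (\ref{eq:j}) is additive under composition. Since $\rho$ is a homomorphism, so is $\beta$. For the translation by $s$ we may take $f$ to be the identity. Then $j=-1$, and the value of $\beta$ is $[r]$.

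Now let $\tilde g$ be the identity on an open interval. Then it is the identity on the full preimage of some arc $I$, and $g$ commutes with $H_I$. So $\phi(g)$ permutes the finitely many components of $U(I)$, and some positive power of $\phi(g)$ preserves each of them. By Lemma \ref{lem:centralizer}(2), this power is the identity on $U(I)$. Thus every point of $U(I)$ is periodic for $\phi(g)$.

Choose $y\in A$ lying over a point of $U(I)$, and let $N$ be the least period of that point. Then $f^N(y)=y+pr$ for an integer $p$, and $\gcd(p,N)=1$ because the period of a periodic point is the reduced denominator of the rotation number. By the definition of $\rho$,
\[N\rho(f)=p[r].\]
The point $\tilde\pi(y)$ lies over $I$, so it is fixed by $\tilde g$. Applying (\ref{eq:j}) $N$ times gives
\[\tilde\pi(y)+pks=\tilde\pi(f^N(y))=\tilde\pi(y)+Njs.\]
Hence $pk=Nj$, and since $p$ is coprime to $N$, the integer $k$ is divisible by $N$. Therefore
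\[k\rho(f)=\frac kN\,N\rho(f)=\frac{kp}{N}[r]=j[r],\]
which says that $\beta(\tilde g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
By Lemma \ref{lem:beta}, it is enough to show that $\beta$ vanishes on the kernel of $\rho:\tilde G\to K(G)$.

Each $h\in H_I$ has a lift $\hat h$ that is the identity outside the preimage of $I$. Let $W\leq\tilde G$ be generated by all of these lifts. Then $\beta(W)=0$ by Lemma \ref{lem:beta}.

Suppose that $\rho(\tilde g)=0$, that is, $\tilde g(0)\in IQ\cdot B$. This dense subgroup of $\R$ is generated by its elements of absolute value less than $s/2$. By Lemma \ref{lem:arcs}(1), any point of $B$ can be moved by any such amount using an element of $W$. So there is $w_1\in W$ with $w_1(0)=\tilde g(0)$. Now $w_1^{-1}\tilde g$ fixes $0$. For small positive $b\in B$, Lemma \ref{lem:arcs}(1) gives $w_2\in W$ that agrees with $w_1^{-1}\tilde g$ on $[0,b]$. Then $w_2^{-1}w_1^{-1}\tilde g$ is the identity on $[0,b]$, so $\beta(\tilde g)=0$ by Lemma \ref{lem:beta}.
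\end{proof}

\section{Embeddings of the Higman--Thompson groups}\label{HT}

\subsection{The obstruction is complete}

For the Higman--Thompson groups the converse of Theorem \ref{thm:obstruction} holds. The construction extends the replacement of carets by trees used in \cite{h74,bcs01,s18}. Here the carets carry labels, and a leaf may be replaced by an interval of any suitable length.

\begin{thm}\label{thm:criterion}
Let $G$ be a subgroup of $T_{m,s}$ that contains $S$, so that $K(G)$ is a subgroup of $\Z/(m-1)$ containing $[s]$. Then $G$ embeds in $T(r;A,P)$ if and only if there is a homomorphism $\alpha:K(G)\to K(A,P)$ with $\alpha([s])=[r]$.
\end{thm}
\begin{proof}
The condition is necessary by Theorem \ref{thm:obstruction}. Conversely, suppose that $\alpha$ is given. Let $e$ be the positive divisor of $m-1$ whose class generates $K(G)$. Since $[s]\in K(G)$, the number $e$ also divides $s$. Color each $m$-adic point of $C_s$ by its image under $\Z[1/m]\to\Z/(m-1)\to\Z/e$. This is well defined because $e$ divides $s$, and $G$ preserves the colors by the definition of $K(G)$.

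A \emph{standard interval} is a subinterval of $[0,s]$ of the form $[a/m^t,(a+1)/m^t]$ with integers $a,t\geq0$. Its \emph{type} is the color of its left endpoint. Dividing a standard interval $J$ into $m$ equal parts gives its \emph{children} $J_0,\ldots,J_{m-1}$. The length of a standard interval is congruent to $1$ modulo $m-1$. So if $J$ has type $i$, then its children have types $i,i+1,\ldots,i+m-1$.

Choose positive numbers $\ell_i\in A$, indexed by $i\in\Z/e$, whose sum $L$ satisfies $[L]=\alpha([e])$. Then
\[[\ell_i+\ell_{i+1}+\cdots+\ell_{i+m-1}]=[\ell_i]+\frac{m-1}{e}[L]=[\ell_i]+\alpha([m-1])=[\ell_i].\]
By Lemma \ref{lem:length}, there are $(A,P)$-maps $\sigma_{i,0},\ldots,\sigma_{i,m-1}$, with $\sigma_{i,t}$ defined on $[0,\ell_{i+t}]$, whose images subdivide $[0,\ell_i]$ from left to right. In the same way,
\[[\ell_0+\ell_1+\cdots+\ell_{s-1}]=\frac se[L]=\alpha([s])=[r].\]
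So for the unit intervals $J=[i,i+1]$, $0\leq i<s$, there are $(A,P)$-maps $\theta_J$ defined on $[0,\ell_i]$ whose images subdivide $[0,r]$ from left to right. Define $\theta_J$ for all standard intervals recursively, by
\begin{equation}\label{eq:theta}
\theta_{J_t}=\theta_J\circ\sigma_{i,t}\qquad\text{when $J$ has type $i$,}
\end{equation}
and let $J^*$ be the image of $\theta_J$. A subdivision of $C_s$ into standard intervals $J$ gives a subdivision of $C_r$ into the intervals $J^*$, in the same cyclic order.

Let $g\in G$. Every sufficiently fine subdivision into standard intervals $J$ has the property that $g$ maps each $J$ linearly onto a standard interval. The intervals $J$ and $g(J)$ have the same type, so we may define
\[\phi(g)=\theta_{g(J)}\circ\theta_J^{-1}\quad\text{on }J^*.\]
These pieces fit together to give an element of $T(r;A,P)$. By (\ref{eq:theta}), replacing $J$ by its children does not change $\phi(g)$. Hence $\phi(g)$ does not depend on the subdivision, and passing to a common refinement shows that $\phi$ is a homomorphism.

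If $g\neq1$, then $g$ maps some small standard interval $J$ linearly onto a standard interval disjoint from $J$. Then $\phi(g)$ maps $J^*$ onto $g(J)^*\neq J^*$. Thus $\phi$ is injective.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:HT}
The following are equivalent.
\begin{enumerate}
\item $T_{m,s}$ embeds in $T_{n,r}$.
\item Some homomorphism $\Z/(m-1)\to\Z/(n-1)$ sends $s$ to $r$.
\item $r$ is divisible by $(n-1)\gcd(m-1,n-1,s)/\gcd(m-1,n-1)$.
\end{enumerate}
In particular, $T_m$ embeds in $T_n$ if and only if $n-1$ divides $m-1$, and $T$ embeds in $T_{n,r}$ if and only if $n-1$ divides $r$.
\end{cor}
\begin{proof}
The first two conditions are equivalent by Theorem \ref{thm:criterion}. Let $g=\gcd(m-1,n-1)$. The possible images of $1$ under a homomorphism form the subgroup of order $g$ in $\Z/(n-1)$. So the possible images of $s$ form the subgroup of order $g/\gcd(g,s)$, which consists of the multiples of $(n-1)\gcd(g,s)/g$.
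\end{proof}

Passing to a finite index subgroup removes part of the obstruction.

\begin{cor}\label{cor:virtual}
The following are equivalent.
\begin{enumerate}
\item Some finite index subgroup of $T_{m,s}$ embeds in $T(r;A,P)$.
\item The second commutator subgroup $S$ of $T_{m,s}$ embeds in $T(r;A,P)$.
\item The order of $[r]$ in $K(A,P)$ is finite and divides $(m-1)/\gcd(m-1,s)$.
\end{enumerate}
\end{cor}
\begin{proof}
Every finite index subgroup contains $S$, so (1) implies (2). The class $[s]\in K(S)$ has order $(m-1)/\gcd(m-1,s)$, so (2) implies (3) by Theorem \ref{thm:obstruction}. Finally, let $G$ consist of the elements of $T_{m,s}$ whose lifts are sent into $\gen{[s]}$ by $\rho$. This subgroup has index $\gcd(m-1,s)$, so it contains $S$, and $K(G)=\gen{[s]}$. If (3) holds, then $G$ embeds by Theorem \ref{thm:criterion}.
\end{proof}

For example, $T_{5,2}$ does not embed in $T_3$, but a subgroup of index two does. Since $S$ is perfect, its image always lies in the second commutator subgroup of the target. So Corollary \ref{cor:virtual} also determines all embeddability relations among the simple groups $T_{m,s}''$.

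Next we check that torsion does not account for these results. The description of the torsion below is due to Liousse \cite{l08}, and we include the short argument.

\begin{prop}\label{prop:torsion}
The groups $T_{2^i+1}$, $i\geq1$, all have the same finite subgroups up to isomorphism, namely the cyclic groups of odd order. However, $T_{2^i+1}$ embeds in $T_{2^j+1}$ if and only if $i\geq j$.
\end{prop}
\begin{proof}
A finite group of orientation preserving homeomorphisms of the circle is cyclic and acts freely. If $T_n$ has an element of order $N$, then the orbit of $0$ cuts the circle into $N$ intervals whose lengths have the same class. So $1$ is a multiple of $N$ in $\Z/(n-1)$. Conversely, in that case the circle can be cut into $N$ intervals whose lengths have the same class. By Lemma \ref{lem:length} we can map each interval to the next one, and choosing the last map to be the inverse of the composition of the others gives an element of order $N$. Thus $T_n$ has an element of order $N$ exactly when $\gcd(N,n-1)=1$. The second statement is a case of Corollary \ref{cor:HT}.
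\end{proof}

\section{Embeddings of the Thompson--Stein groups}\label{stein}

Let $Q$ be generated by integers $n_1,\ldots,n_t\geq2$, let $B=\Z[1/(n_1\cdots n_t)]$, and let $s$ be a positive integer. The group $T(s;B,Q)$ is a Thompson--Stein group, and
\[K(B,Q)=\Z/d,\qquad d=\gcd(n_1-1,\ldots,n_t-1).\]
If $Q$ is cyclic, then it is generated by an integer $m\geq2$, and the group is $T_{m,s}$. Otherwise there is exactly one further obstruction.

\begin{thm}\label{thm:stein}
The Thompson--Stein group $T(s;B,Q)$ embeds in $T(r;A,P)$ if and only if both of the following hold.
\begin{enumerate}
\item $Q$ is cyclic, or $Q\leq P$.
\item Some homomorphism $\Z/d\to K(A,P)$ sends $s$ to $[r]$.
\end{enumerate}
\end{thm}

The necessity of the first condition is the content of the next lemma. It is close to the rigidity theorems of Liousse \cite{l08}, and to the results of Lodha \cite{l20} and of Hyde and Moore \cite{hm23} that Stein groups of the interval do not embed in $F$. With Lemma \ref{lem:pi} in hand, the proof is short.

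\begin{lem}\label{lem:slopes}
If $Q$ is not cyclic and $T(s;B,Q)$ embeds in $T(r;A,P)$, then $Q\leq P$.
\end{lem}
\begin{proof}
Let $\phi$ be an embedding, and let $\pi$ be the map from Lemma \ref{lem:pi}. We first show that $\pi$ is a diffeomorphism on some interval.

Choose an arc $I=(a,b)$ with endpoints in $B$, and an arc $J$ containing its closure. Let $O$ be a component of $U(I)$. Since $\pi(O)=I$, some endpoint $y$ of $O$ satisfies $\pi(y)=a$. For small $u>0$, let $y_u$ be the point of $O$ at distance $u$ from this end of $O$, and put $\psi(u)=\pi(y_u)-a$. The function $\psi$ is positive and continuous, and it tends to $0$ with $u$.

Choose multiplicatively independent $q_1,q_2\in Q$, both less than $1$. By Lemmas \ref{lem:length} and \ref{lem:arcs}(1), there is $g_i\in H_J$ that fixes $a$ and $b$ and has slope $q_i$ immediately to the right of $a$. The map $\phi(g_i)$ has a fixed point and permutes the finitely many components of $U(I)$, so it preserves $O$. Near $y$ it therefore has the form $y_u\mapsto y_{p_iu}$, and equivariance gives
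\[\psi(p_iu)=q_i\psi(u)\qquad\text{for small }u>0.\]
Here $p_i<1$, since otherwise $\psi(p_i^{-N}u)=q_i^{-N}\psi(u)$ would be unbounded as $N\to\infty$.

Put $\gamma=\log q_1/\log p_1>0$ and $E(v)=\log\psi(e^v)-\gamma v$, defined for all sufficiently negative $v$. Then $E(v+\log p_1)=E(v)$, so $E$ is bounded. We also have
\[E(v+\log p_2)=E(v)+\log q_2-\gamma\log p_2,\]
and boundedness forces $\log q_2=\gamma\log p_2$. So the continuous function $E$ has two periods whose ratio $\log q_1/\log q_2$ is irrational. Hence $E$ is constant, and $\psi(u)=cu^\gamma$ for small $u$ and some $c>0$. In particular $\pi$ maps an open interval $O'\subset O$ diffeomorphically onto an arc $I'$.

Let $J'$ be an arc with closure in $I'$. Then $O'\cap\pi^{-1}(J')$ is a component of $U(J')$, so it is preserved by $\phi(H_{J'})$. Given $q\in Q$, choose $g\in H_{J'}$ that fixes a point of $J'\cap B$ and has right slope $q$ there. On this component $\phi(g)=\pi^{-1}\circ g\circ\pi$. By the chain rule, $\phi(g)$ has a fixed point at which one of its one-sided slopes equals $q$. Thus $q\in P$.
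\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
The two conditions are necessary by Lemma \ref{lem:slopes} and Theorem \ref{thm:obstruction}. If $Q$ is cyclic, they are sufficient by Theorem \ref{thm:criterion}.

Suppose that $Q\leq P$ and that (2) holds. Choose a positive $\lambda\in A$ whose class is the image of $1$ under the given homomorphism, so that $[\lambda s]=[r]$. Since $B$ is the ring generated by $Q$, and $QA=A$, we have $\lambda B\subseteq A$. Conjugation by $x\mapsto\lambda x$ therefore embeds $T(s;B,Q)$ in $T(\lambda s;A,P)$. By Lemma \ref{lem:length}, this group is isomorphic to $T(r;A,P)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs16} Robert Bieri, Ralph Strebel, On groups of PL-homeomorphisms of the real line. \emph{Math. Surveys Monogr.} 215, Amer. Math. Soc., 2016.
\bibitem{b20} Jean-Camille Birget, New embeddings between the Higman--Thompson groups. \url{https://arxiv.org/abs/1902.09414}.
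\bibitem{bg98} Matthew G. Brin, Fernando Guzm\'an, Automorphisms of generalized Thompson groups. \emph{J. Algebra} 203 (1998), 285--348.
\bibitem{bs85} Matthew G. Brin, Craig C. Squier, Groups of piecewise linear homeomorphisms of the real line. \emph{Invent. Math.} 79 (1985), 485--498.
\bibitem{b87} Kenneth S. Brown, Finiteness properties of groups. \emph{J. Pure Appl. Algebra} 44 (1987), 45--75.
\bibitem{bmrt} Joaqu\'in Brum, Nicol\'as Matte Bon, Crist\'obal Rivas, Michele Triestino, Locally moving groups and laminar actions on the line. \url{https://arxiv.org/abs/2104.14678}.
\bibitem{bcs01} Jos\'e Burillo, Sean Cleary, Melanie Stein, Metrics and embeddings of generalizations of Thompson's group $F$. \emph{Trans. Amer. Math. Soc.} 353 (2001), 1677--1689.
\bibitem{g01} \'Etienne Ghys, Groups acting on the circle. \emph{Enseign. Math. (2)} 47 (2001), 329--407.
\bibitem{h74} Graham Higman, Finitely presented infinite simple groups. \emph{Notes on Pure Mathematics} 8, Australian National University, 1974.
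\bibitem{hm23} James Hyde, Justin Tatch Moore, Subgroups of $\mathrm{PL}_+I$ which do not embed into Thompson's group $F$. \emph{Groups Geom. Dyn.} 17 (2023).
\bibitem{l08} Isabelle Liousse, Rotation numbers in Thompson--Stein groups and applications. \emph{Geom. Dedicata} 131 (2008), 49--71.
\bibitem{l20} Yash Lodha, Coherent actions by homeomorphisms on the real line or an interval. \emph{Israel J. Math.} 235 (2020), 183--212.
\bibitem{nr18} Jordan Nikkel, Yunxiang Ren, On Jones' subgroup of R. Thompson's group $T$. \emph{Internat. J. Algebra Comput.} 28 (2018).
\bibitem{s18} Xiaobing Sheng, Quasi-isometric embedding from the generalised Thompson's group $T_n$ to $T$. \url{https://arxiv.org/abs/1803.00866}.
\bibitem{s92} Melanie Stein, Groups of piecewise linear homeomorphisms. \emph{Trans. Amer. Math. Soc.} 332 (1992), 477--514.

\end{thebibliography}
\end{document}
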